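# Localization length exponent from Chern numbers: two-sided bounds for quantum Hall plateau transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counting eigenstates with nonzero Chern number gives $\nu=2.48\pm0.02$ for the integer quantum Hall transition, while transport calculations give $\nu\approx2.6$. The counting method assumes that these states are governed by the localization length. We prove bounds in both directions on this relation. In the projected lattice and continuum models, the density of conducting states on an $L\times L$ torus is at most $e^{-cL/\xi}$ times a polynomial, where $\xi$ is the disorder-averaged localization length. In the continuum model it is at least $e^{-4L/\xi_t-o(L)}$, where $\xi_t$ is the typical localization length. Its decay length therefore diverges with exactly the exponent $\nu$ whenever the two localization lengths share that exponent. For the usual estimators, based on the number and the energy width of the conducting states, we obtain $\nu_N\le\nu_\Delta\le\nu$. The first inequality requires a bounded density of states, which we verify on the lattice. The results are analytic and do not give a new numerical value of $\nu$.

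## I. Introduction

A disordered two-dimensional electron gas in a strong magnetic field passes between quantized Hall plateaus through a critical point. The localization length diverges there as
$$\xi(E)\sim|E-E_c|^{-\nu},$$
and the value of $\nu$ has been debated for decades [1].

Building on Arovas et al. [2], Huo and Bhatt [3] called an eigenstate on a torus conducting if its Chern number is nonzero. They extracted $\nu=2.4\pm0.1$ from the scaling of these states. Zhu, Wu, Bhatt, and Wan [4] refined the value to $2.48\pm0.02$ in a projected lattice model and a continuum model.

Transport calculations give larger values. Slevin and Ohtsuki [5] found $2.593$ in the network model, and Puschmann et al. [6] found $2.58\pm0.03$ on lattice strips. Dresselhaus, Sbierski, and Gruzberg [7] obtained $2.609\pm0.007$ from the conductance. Zirnbauer [8] proposed instead that the effective exponent grows without bound, and Wang and Qi [9] recently reported values that vary with the band geometry.

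Comparing these numbers presupposes that Chern numbers track the localization length. This is not automatic. With time-reversal symmetry, every isolated level has zero Chern number however extended it is. Conversely, Ippoliti and Bhatt [10] found that on a thin torus an extensive number of localized states have nonzero Chern number. Rigorous work relates localization to the Hall conductance of a filled Fermi sea [11–13]. To our knowledge it gives no estimate of the density of individual conducting states.

In this paper we bound that density from above and from below. The lower bound is the main step. We show that tuning finitely many scatterers in a typical sample creates a network of resonances whose effective Hamiltonian is Harper's matrix, and we estimate the probability of such a tuning.

Section II defines the models and proves two preliminary estimates. Section III treats the number of conducting states, the width of their density, and its tail. Section IV compares the results with the numerical work and states what remains open. Two lemmas are proved in the appendices.

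## II. Models and Method

Both models have the form
$$H=\sum_j g_j|r_j\rangle\langle r_j|,\qquad |\langle r|r'\rangle|\le Ce^{-\kappa|r-r'|}, \tag{1}$$
with independent, symmetrically distributed strengths $g_j$. The expected critical energy is $E_c=0$. We call the points $r_j$ scatterers. The letters $c$ and $C$ denote positive constants that may change from line to line.

### A. The lattice model

This is the lattice model of Ref. [4]. The $r_j$ are the sites of a square lattice with flux $1/3$ per plaquette, and $|r\rangle$ is a site orbital projected to the lowest subband. The $g_j$ are uniform on $[-1,1]$. A torus of side $L$ holds $N_\phi=L^2/3$ states.

### B. The continuum model

Here $|r\rangle$ is the normalized coherent state of the lowest Landau level, with unit magnetic length. Equation (1) then describes projected $\delta$-scatterers, and $N_\phi=L^2/2\pi$. We have $|\langle r|r'\rangle|=e^{-|r-r'|^2/4}$. For any state $\psi$, the function $e^{|r|^2/4}\langle r|\psi\rangle$ is entire in the complex coordinate of $r$.

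We take standard Gaussian strengths and Poisson positions of any density $n>0$. Reference [4] fixes the number of scatterers at $16N_\phi$ instead.

We use three standard facts.

1. By Mecke's formula [14], the mean of a sum over scatterers is $n$ times an integral over the position of one scatterer added to an independent sample.
2. Write $G(y,x)=\langle y|(H-E)^{-1}|x\rangle$. Adding a scatterer of strength $g$ at $x$ divides $G(y,x)$ by $1+gG(x,x)$.
3. For Gaussian $g$ and complex $a,b$, not both zero,
$$\mathbb P\{|a+bg|\le\tau\max(|a|,|b|)\}\le C\tau . \tag{2}$$

In particular, $\mathbb E\,(1+|g|^{1/2})|1+g\gamma|^{-1/2}\le C$ for all real $\gamma$. Bounds on $\mathbb E|G(y,x)|^{1/2}$ therefore survive, up to a constant, when $x$ or $y$ is a scatterer.

### C. Conducting states

On the torus we repeat the scatterers periodically and impose boundary angles $\theta=(\theta_x,\theta_y)$. Each $|r\rangle$ is replaced by its Bloch sum $|r,\theta\rangle$, which has bounded norm. This defines $H(\theta)$ and $G_\theta$.

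An isolated level has zero Chern number if its amplitude $\langle r,\theta|\psi(\theta)\rangle$ at some fixed $r$ never vanishes, since that amplitude fixes a global gauge [2,15].

A level is conducting if its Chern number is nonzero. If levels touch at some $\theta$, we group them and use the total Chern number of the group. Let $\rho(E)$ and $\rho_c(E)$ be the mean densities of all levels and of conducting levels, with energies read at $\theta=0$. Set
$$N_c=\int\rho_c\,dE,\qquad (\Delta E)^2=\frac1{N_c}\int E^2\rho_c\,dE .$$
The whole band has unit Chern number, so $N_c\ge1$.

### D. Localization lengths and exponents

Let $G_R$ be the Green function in the plane when only the scatterers within distance $R$ of the origin are kept. Fix any constants $A,a>0$. Following the fractional-moment method [16], the *averaged* localization length $\xi(E)$ is the least $\xi\ge1$ such that
$$\mathbb E|G_R(r,0;E)|^{1/2}\le A(1+|E|^{-a})\,e^{-|r|/\xi}\quad\text{for all }R,r . \tag{3}$$
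We set $\xi(E)=\infty$ if there is no such number.

The *typical* length $\xi_t(E)$ describes the decay $\ln|G(r_j,r_k)|\simeq-|r_j-r_k|/\xi_t$ in a single infinite sample. It is the planar counterpart of an inverse Lyapunov exponent. Lemma 3 gives its precise definition and proves that it exists in the continuum model.

The Chern numbers define a third length,
$$\frac1{\xi_c(E)}=-\limsup_{L\to\infty}\frac1L\ln\int_{E-1/L}^{E+1/L}\rho_c\,dE' .$$

We put $\nu=\limsup_{E\to0}\ln\xi(E)/\ln(1/|E|)$, and define $\nu_t$ and $\nu_c$ likewise. The two exponents fitted in Refs. [3,4] are
$$\frac1{\nu_N}=\liminf_{L\to\infty}\frac{\ln(N_\phi/N_c)}{\ln L},\qquad \frac1{\nu_\Delta}=\liminf_{L\to\infty}\frac{\ln(1/\Delta E)}{\ln L}.$$

Statements about exponents assume that $E=0$ is the only critical energy, meaning that $\xi$ is bounded outside every neighborhood of $0$. Theorems 1 and 2 do not need this assumption.

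### E. Two estimates

The first estimate is of Wegner and Minami type. Its proof adapts that of Combes, Germinet, and Klein [17].

**Lemma 1.** *Fix the positions of $N_s$ scatterers, in the plane or on the torus at fixed $\theta$. Let $k$ be the number of levels in an interval $I$ at distance $E_0>0$ from zero. Then*
$$\mathbb E\,k\le CN_s|I|/E_0,\qquad \mathbb E\,k(k-1)\le(CN_s|I|/E_0)^2 .$$

*Proof.* A normalized eigenstate of energy $\lambda$ satisfies
$$\sum_j|g_j|\,|\langle r_j|\psi\rangle|^2\ge|\lambda| . \tag{4}$$
Hence $k\le E_0^{-1}\sum_j|g_j|\langle r_j|1_I(H)|r_j\rangle$. Spectral averaging [18] states that
$$\int dg_j\,\langle r_j|1_I(H)|r_j\rangle\le|I| . \tag{5}$$
Since $|g|$ times the density of $g$ is bounded, the first bound follows.

For the second, multiply the inequality for $k$ by $k-1$ when $k\ge1$. In the $j$th term, interlacing bounds $k-1$ by the number of levels in $I$ at $g_j=0$. That number is independent of $g_j$, so we can apply (5) and then the first bound. ∎

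The second estimate controls all boundary angles at once. Let $G^x$ be the plane Green function of the scatterers in the disk $D$ of radius $L/3$ about $x$. We write "poly" for a quantity bounded by $C(L+1/|E|)^C$, with $C$ depending only on the model and on $A,a$.

**Lemma 2.** *Let $E\ne0$ and $\eta=e^{-cL/\xi(E)}$. Outside an event of probability $\mathrm{poly}\cdot\eta$, the energy $E$ is not a level of any $H(\theta)$, and*
$$|G_\theta(y,x)-e^{i\chi}G^x(y,x)|\le\eta \tag{6}$$
*for all $\theta$, all scatterers $x$, and all points $y$. In $G^x$ we use the image of $y$ nearest to $x$, and $e^{i\chi}$ is its boundary phase, equal to $1$ for $y=x$.*

*The same holds for any one prescribed point $x$. At fixed $E$ with $\xi(E)<\infty$, we also have $\sup_\theta\|G_\theta\|\le L^C$ with probability tending to one.*

*Proof.* The vector $\varphi_x=G^x|x\rangle$ satisfies
$$\varphi_x=\frac1E\Big[\sum_{r_l\in D}g_lG^x(r_l,x)|r_l\rangle-|x\rangle\Big]. \tag{7}$$
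For the periodically repeated Hamiltonian,
$$(H-E)\varphi_x=|x\rangle+\sum_{r_l\notin D}g_lG^x(r_l,x)|r_l\rangle . \tag{8}$$
Let $B_x$ be the sum of the moduli of the coefficients in (7). Let $\ell_x$ be the corresponding quantity for the sum in (8).

Equation (3) and the subadditivity of the square root give $\mathbb EB_x^{1/2}\le\mathrm{poly}$. The part of $\ell_x$ from the $L\times L$ square centered at $x$ has half moment at most $\mathrm{poly}\cdot e^{-L/3\xi}$. All other scatterers are at least $L/6$ from $D$. They contribute at most $Ce^{-\kappa L/6}B_x\sum_j|g_j|$, with $j$ running over one cell.

Put $s=e^{-c_0L/\xi}$, where $c_0=\min(1/3,\kappa/12)$. By Markov's inequality, outside an event of probability $\mathrm{poly}\cdot s^{1/8}$,
$$\max_xB_x\le s^{-1/4},\qquad \sum_j|g_j|\le s^{-1/4},\qquad \max_x\ell_x\le Cs .$$
Take $\eta=s^{1/8}$. We may assume that $\eta$ is small, since otherwise there is nothing to prove.

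Now take the Bloch sum of (8). Since $\max_x\ell_x\le1/2$, a Neumann series puts every $|r_j,\theta\rangle$ in the range of $H(\theta)-E$. An eigenvector of energy $E$ would be orthogonal to all these vectors, and hence annihilated by $H(\theta)$. This is impossible for $E\ne0$.

The same series gives $\|G_\theta|r_j,\theta\rangle\|\le C\max_xB_x$. Thus $G_\theta|x,\theta\rangle$ differs in norm from the Bloch sum of $\varphi_x$ by at most $Cs^{3/4}$. Images of $y$ other than the nearest contribute at most $Ce^{-\kappa L/6}B_x$. This proves (6).

Finally, $G=(GH-1)/E$ gives
$$\|G_\theta\|\le|E|^{-1}\Big(1+C\max_xB_x\sum_j|g_j|\Big).$$
Markov's inequality gives the last claim. ∎

## III. Results

### A. The number of conducting states

**Theorem 1.** *In either model, let $J$ be a closed interval of length at most one at distance $E_0>0$ from zero. Put $\xi_J=\sup_J\xi$. Then for every $L$,*
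$$\int_J\rho_c\,dE\le C(L+1/E_0)^C\,e^{-cL/\xi_J}. \tag{9}$$
*The constants depend only on the model and on $A,a$.*

*Proof.* Take $\eta$ from Lemma 2 with $\xi_J$ in place of $\xi$, and put $\delta=\eta^{1/2}$. We may assume that $\delta^{1/3}$ is a sufficiently small fraction of $\min(1,E_0)$, since otherwise (9) is trivial.

Divide $J$ into at most $2/\delta$ intervals of length at most $\delta$. By Lemmas 1 and 2, the following hold outside an event of probability $\mathrm{poly}\cdot\delta^{1/3}$.

- Lemma 2 applies at every endpoint.
- No interval has two levels of $H(0)$ within distance $\delta^{2/3}$ of it.
- $\sum_j|g_j|\le\delta^{-1/3}$.

Suppose one of the intervals, $[E_1,E_2]$, contains a level at $\theta=0$. No level can cross its endpoints, so it contains exactly one level for every $\theta$. Consider
$$Y_j(\theta)=G_\theta(r_j,r_j;E_1)-G_\theta(r_j,r_j;E_2)=\sum_k\frac{(E_2-E_1)\,|\langle r_j,\theta|\psi_k\rangle|^2}{(\lambda_k-E_1)(E_2-\lambda_k)} .$$
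Only the level inside the interval can contribute positively. Using (4) for that level and the separation $\delta^{2/3}$ for the others,
$$\sum_j|g_j|Y_j(0)\ge\frac{4E_0}{\delta}-C\delta^{-2/3}\ge\delta^{-1/3}.$$
Hence $Y_j(0)\ge1$ for some $j$. By (6), $Y_j(\theta)\ge1-4\eta>0$ for all $\theta$.

The amplitude of this level at $r_j$ therefore never vanishes, and its Chern number is zero. On the exceptional event there are at most $N_\phi$ conducting states, which gives (9). ∎

### B. The width of the density of conducting states

**Corollary 1.** *In the lattice model,*
$$\nu_N\le\nu_\Delta\le\nu . \tag{10}$$
*In the continuum model $\nu_\Delta\le\nu$. There $\nu_N\le\nu_\Delta$ also holds if $\rho/N_\phi$ is uniformly bounded, apart from an exponentially small weight of zero modes.*

*Proof.* We may suppose $\nu<\infty$. Take $\nu'>\nu$ and $E_L=L^{-1/\nu'}$. For some $\epsilon>0$ we have $\xi(E)\le CL^{1-\epsilon}$ whenever $|E|\ge E_L$.

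By Theorem 1, the range $E_L\le|E|\le L^3$ contributes less than any power of $1/L$ to $\int E^2\rho_c\,dE$. So does the range $|E|>L^3$, because $\|H\|\le C\sum_j|g_j|$. Since $N_c\ge1$, it follows that $\Delta E\le2E_L$ for large $L$. Thus $\nu_\Delta\le\nu$.

Among densities of mass $N_c$ bounded by $\rho_{\max}$, a centered box has the smallest second moment. Hence $N_c\le\sqrt{12}\,\rho_{\max}\Delta E$. This gives $\nu_N\le\nu_\Delta$ when $\rho_{\max}\le CN_\phi$.

On the lattice $\sum_j|r_j,\theta\rangle\langle r_j,\theta|=1$, so (5) gives $\rho_{\max}\le3N_\phi/2$. There we obtain, at every size,
$$N_c\le3\sqrt3\,N_\phi\,\Delta E .\qquad∎$$

### C. The tail of the density of conducting states

For the rest of this section we work in the continuum model, at a fixed $E\ne0$ with $\xi(E)<\infty$. We write $G$ for the Green function of the infinite plane. Appendix A constructs it and proves the following lemma.

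**Lemma 3.** *There is a number $\alpha=1/\xi_t(E)\in(0,\infty)$ with the following property. For every $\epsilon>0$, with probability tending to one as $L\to\infty$,*
$$\big|\ln|G(r_j,r_k)|+\alpha|r_j-r_k|\big|\le\epsilon L,\qquad |G(x,y)|\le e^{-\alpha|x-y|+\epsilon L},$$
*for all distinct scatterers $r_j,r_k$ and all points $x,y$ within distance $L$ of the origin.*

Our main result is a converse to Theorem 1.

**Theorem 2.** *If $E\ne0$ and $\xi(E)<\infty$, then*
$$\liminf_{L\to\infty}\frac1L\ln\mathbb P\{\text{a conducting state lies in }(E-1/L,E)\}\ge-\frac4{\xi_t(E)} .$$

The proof uses two more lemmas. The first supplies the breaking of time reversal and is proved in Appendix B. Fix a large integer $m$ and put
$$d=L/m,\qquad t=e^{-\alpha d}.$$
In the next two lemmas and the proof of Theorem 2, constants may depend on $E$ and $m$, but not on $\epsilon$ or $L$.

**Lemma 4.** *Let $u,q,w$ be the scatterers nearest to $(2d,0)$, $(2d,d)$, and $(3d,d)$. There is a constant $K$ such that, for small $\epsilon>0$ and large $L$, the following holds with probability at least $0.99$. A set of points $p$ of area at least one, all within $\epsilon L+1$ of $(3d,0)$, satisfies*
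$$|G(p,p)|\ge1/K,\qquad \big|\mathrm{Im}[G(u,p)G(p,w)G(w,q)G(q,u)]\big|\ge t^4e^{-C\epsilon L}.$$

The second lemma relates resonances to Chern numbers. Chern bands of deliberately arranged impurity lattices were studied by Kimme and Hyart [19]. Here we need an exact statement for a random host.

Let $H'$ arise from $H$ by changing the strengths at finitely many points $v$ by $\Delta g_v\ne0$. Define the Hermitian matrix
$$M_{vv'}(\theta;E)=\delta_{vv'}/\Delta g_v+G_\theta(v,v';E).$$

**Lemma 5.** *Suppose that, for all $\theta$, $H(\theta)$ has no level within $2\delta$ of $E$, the matrix $M(\theta;E)$ is invertible, and $M(\theta;E-\delta)$ is negative definite. Then the levels of $H'$ in $(E-\delta,E)$ are separated from the rest. Their total Chern number equals that of the positive eigenspace of $M(\theta;E)$.*

*Proof.* To a state $\psi$ assign the vector $b_v=-\Delta g_v\langle v,\theta|\psi\rangle$. For $E'\in[E-\delta,E]$, this identifies $\ker(H'-E')$ with $\ker M(E')$. Thus neither endpoint is a level of $H'$.

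The matrix $M(E')$ is analytic and nondecreasing in $E'$. The number of levels in the interval therefore equals the number of positive eigenvalues of $M(E)$.

Put $U=H'-H$ and $T=H'-E$. Then
$$b^\dagger M(E)b=\langle\psi|U+UG_\theta U|\psi\rangle=\langle\psi|TG_\theta T-T|\psi\rangle .$$
On the span of the levels in question, $-\delta<T<0$, while $\|G_\theta\|\le1/2\delta$. The right side is therefore strictly positive on that span.

So $\psi\mapsto b$, followed by projection on the positive eigenspace of $M(E)$, is injective. The dimensions agree, and the map is continuous and periodic in $\theta$. It is a bundle isomorphism. ∎

*Proof of Theorem 2.*

**Step 1. The network.** In units of $d$, take the column $\{(0,j):0\le j<m\}$. Add three copies of the row
$$\{(i,0):1\le i<m,\ i\ne4\}\cup\{(2,1),(3,1),(4,1),(5,1)\},$$
shifted upward by $0$, $3$, and $6$. Join points at unit distance on the torus.

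The graph has $4m+6$ vertices. It consists of one vertical loop and three horizontal loops, which meet at the junctions $(0,0)$, $(0,3)$, and $(0,6)$. Each horizontal loop passes through one plaquette, with corners $u,p,w,q$ arranged as in Lemma 4. Vertices that are not joined are at least $\sqrt2$ apart.

Move each vertex other than the three corners $p$ to its nearest scatterer. The corners $p$ will carry new scatterers, placed in the sets given by Lemma 4.

**Step 2. The amplitudes.** Choose $m\ge100$ so large that the errors $e^{-cL/\xi}$ in (6) and (A1) are below $t^2$. Any disk of radius less than $L/2$ on the torus can be extended to a sample of the plane. Equations (6) and (A1) therefore transfer Lemmas 3 and 4 to the torus. By Fubini's theorem, the points $p$ at which these two comparisons fail occupy an area that tends to zero in probability.

For large $L$, the following therefore hold with probability at least $1/2$. Each corner $p$ may range over a set of area at least $1/2$.

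- On each edge, $G_\theta/t$ equals its boundary phase times a constant of modulus between $e^{-C\epsilon L}$ and $e^{C\epsilon L}$, up to an error $O(t)$.
- The product of these constants around each plaquette has imaginary part of modulus at least $e^{-C\epsilon L}$.
- Between distinct vertices that are not joined, $|G_\theta|/t\le t^{\sqrt2-1}e^{C\epsilon L}$.
- On the diagonal, $G_\theta(v,v)=\gamma_v+O(t^2)$, where $\gamma_v$ is real and independent of $\theta$, and $1/C\le|\gamma_v|\le L^C$. The original strengths at the vertices are at most $C$ in modulus.
- The norms $\|H(\theta)\|$ and $\|G_\theta\|$ are at most $L^C$, and there are at most $2nL^2-3$ scatterers.

The lower bound on $|\gamma_v|$ at an existing scatterer holds because the plane value of $G(v,v)$ is almost surely nonzero (Appendix A) and has a law independent of $L$.

**Step 3. Reduction to Harper's matrix.** Let $M_0(\theta)$ have the leading edge entries just described, real diagonal entries $x_v$, and no other entries. We choose the $x_v$ while eliminating vertices by Schur complements.

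First eliminate $p$ and $q$ in each plaquette. This gives a hopping from $u$ to $w$ equal to
$$-a_p/x_p-a_q/x_q ,$$
where $a_p$ and $a_q$ are the products along the two paths. They are linearly independent over the reals, with $|\mathrm{Im}(a_p\bar a_q)|\ge e^{-C\epsilon L}$. So the hopping can be made equal to any unit complex number whose phase is at least $0.02$ from those of $\pm a_p$ and $\pm a_q$. The required $|x_p|$ and $|x_q|$ lie between $e^{-C\epsilon L}$ and $e^{C\epsilon L}$. Any desired phase can thus be matched within $0.1$.

What remains between junctions is a set of simple paths. Eliminate their interior vertices in order. Choose each $x_v$ so that its pivot is one, except for the last on each path. Choose that pivot so that the hopping along the whole path has unit modulus.

A horizontal loop now contributes a constant plus $2\cos(\theta_x+\beta)$ to its junction, with $\beta$ controlled by its plaquette. The constants are absorbed in the $x_v$ of the junctions.

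After a diagonal gauge change and a shift of $\theta_y$, the matrix on the junctions can therefore be brought within norm $0.2$ of $h(\theta)-1$, where
$$h=\begin{pmatrix}2\cos\theta_x&1&e^{-i\theta_y}\\1&2\cos(\theta_x+\frac{2\pi}3)&1\\e^{i\theta_y}&1&2\cos(\theta_x+\frac{4\pi}3)\end{pmatrix}.$$
This is Harper's matrix at flux $1/3$, whose top band has Chern number $\pm1$ [20]. From
$$\det(h-\lambda)=-\lambda^3+6\lambda+2\cos3\theta_x+2\cos\theta_y ,$$
the gap below that band is $(\sqrt3-1,\,2)$. The distance from $1$ to the spectrum is $2-\sqrt3>0.2$.

The eliminations form a congruence that is periodic in $\theta$ and has constant pivots. Hence $M_0(\theta)$ is invertible, and its positive eigenspace has Chern number $\pm1$. The number of eliminations depends only on $m$, so
$$\|M_0\|+\|M_0^{-1}\|\le e^{C\epsilon L}.$$

**Step 4. Tuning.** For a sufficiently large constant $C'$, require at every vertex
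$$|1/\Delta g_v+\gamma_v-tx_v|\le te^{-C'\epsilon L}. \tag{11}$$
If $\epsilon$ is small and $L$ is large, Step 2 gives $\|M/t-M_0\|<\|M_0^{-1}\|^{-1}$ for all $\theta$. So $M(\theta;E)$ is invertible, and its positive eigenspace also has Chern number $\pm1$.

Take $\delta=L^{-k}$ with $k\ge1$ large enough that $H(\theta)$ has no level within $2\delta$ of $E$. The derivative $\partial_EM$ is the Gram matrix of the vectors $G_\theta|v,\theta\rangle$. It is at least $L^{-C}$, because the $|v,\theta\rangle$ are nearly orthonormal and $\|H\|\le L^C$.

Since $\|M(\theta;E)\|$ is exponentially small, $M(\theta;E-\delta)$ is negative definite. Lemma 5 now gives a conducting state of $H'$ in $(E-1/L,E)$.

**Step 5. The probability.** Starting from a Poisson sample, redraw the strengths at the $4m+3$ selected scatterers. The selection depends only on positions, so the law is unchanged.

Then add three scatterers with uniform positions and Gaussian strengths. Relative to the Poisson law, the new law has density
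$$N_s(N_s-1)(N_s-2)/(nL^2)^3,$$
where $N_s$ is the number of scatterers. This is at most $8$ when $N_s\le2nL^2$.

On the event of Step 2, the new positions fall in the required sets with probability at least $(2L^2)^{-3}$. Each condition (11) then allows an interval of strengths of length at least $te^{-C\epsilon L}$. These intervals lie in a bounded range, where the Gaussian density is bounded below.

For large $L$, the Poisson probability of a conducting state is therefore at least
$$t^{4m+6}e^{-C\epsilon L}=\exp[-(4+6/m)\alpha L-C\epsilon L].$$
Let $L\to\infty$, then $\epsilon\to0$, and finally $m\to\infty$. ∎

Theorems 1 and 2 together give the two-sided bound.

**Corollary 2.** *In the continuum model, at every $E\neq0$ with $\xi(E)<\infty$,*
$$\tfrac14\,\xi_t(E)\le\xi_c(E)\le C\lim_{\delta\downarrow0}\ \sup_{|E'-E|<\delta}\xi(E'), \tag{12}$$
*with $C$ independent of $E$. Hence $\nu_t\le\nu_c\le\nu$. If the typical and averaged lengths have the same exponent, then $\nu_c=\nu$.*

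## IV. Summary and Discussion

We have bounded the density of conducting states on both sides in terms of Green-function localization lengths, without assuming a scaling form. Equation (12) compares the lengths themselves, so it also applies if they diverge faster than any power, as in Zirnbauer's scenario [8].

There are three consequences for the numerical results.

1. If the lattice value $\nu_N\approx2.48$ of Ref. [4] is asymptotic, it is a lower bound on $\nu$ in that model. It is compatible with $\nu\approx2.6$ and does not by itself indicate a separate universality class.
2. The lattice fits with corrections in Ref. [4] give $\nu_N=2.479\pm0.005$ and $\nu_\Delta=2.40\pm0.02$. This order is forbidden by (10), so the two cannot both be asymptotic, as those authors suspected. In the limit of large size, the width exponent is at least as close to $\nu$ as the counting exponent.
3. Suppose that, in the continuum model, $\rho_c/\rho$ is a function of $L/\xi_s(E)$ alone, including in its exponential tail. Then $\xi_s$ is proportional to $\xi_c$, and its exponent lies between $\nu_t$ and $\nu$. A counting exponent that stays below $\nu_t$ would require this scaling form to fail.

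We have not determined the value of $\nu$, and the estimates of Refs. [4–7] are not superseded numerically. We have not proved localization at all $E\ne0$, or that $\nu_t=\nu$. Theorem 2 concerns the continuum model with Gaussian strengths and takes $L\to\infty$ at fixed energy. It does not give a matching lower bound on $N_c$, so equality in (10) remains open.

## Appendix A: The typical localization length

We prove Lemma 3 by adapting the shape theorem of first-passage percolation [21]. Constants here may depend on $E$.

**Infinite volume.** Let $D$ be the disk of radius $R$ about $x$. Let $D'\supset D$ be a disk of radius at most $2R$. The resolvent identity gives
$$\|(G_{D'}-G_D)|x\rangle\|\le\|G_{D'}\|\sum_{r_l\notin D}|g_lG_D(r_l,x)| .$$
Lemma 1 gives $\mathbb P\{\|G_{D'}\|>\lambda\}\le CR^2/\lambda$. By (3), the sum has half moment at most $CRe^{-R/\xi}$.

By the Borel–Cantelli lemma, $G_D|x\rangle$ converges along integer $R$ to a vector $G|x\rangle$ that does not depend on the center of the disks. Moreover,
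$$\mathbb P\{\|(G-G_D)|x\rangle\|>e^{-cR/\xi}\}\le CR^Ce^{-cR/\xi}. \tag{A1}$$
The same holds when $x$ is a scatterer.

Equations (3) and (7), the bound $\mathbb E\|G|x\rangle\|^{1/2}\le C$, and the rank-one formulas pass to the limit. The field $|G(x,y)|$ is stationary and isotropic. It inherits ergodicity under each nonzero translation from the Poisson process.

**Short distances.** Put $B=\|G|0\rangle\|$ and $Y=|E|+\sum_l|g_l|e^{-|r_l|^2/8}$. The identity
$$\sum_lg_l\langle0|r_l\rangle G(r_l,0)-EG(0,0)=1$$
gives a point $r_*$, either the origin or a scatterer, with $|G(r_*,0)|\ge e^{|r_*|^2/8}/Y$. Thus $BY\ge1$ and $|r_*|^2\le8\ln(BY)$. Both $\ln B$ and $\ln Y$ have moments of all orders.

For $R\ge1$ set $R'=R+|r_*|$. The function
$$f(r)=\ln(|G(r,0)|/B)+|r|^2/4-R'^2$$
is subharmonic and nonpositive for $|r|<2R'$. For such a function, the Riesz representation and Harnack's inequality [22] bound the average of $|f|^k$ over $|r|\le R'$ by $C_k|f(r_*)|^k$. Hence
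$$\mathbb E\int_{|r|\le R}\big|\ln|G(r,0)|\big|^k\,d^2r\le C_kR^{2k+2}. \tag{A2}$$
By (2) and (3), adding scatterers at both endpoints changes $\ln|G|$ by a variable whose moments are all bounded.

In particular, $G(r,0)\ne0$ for almost every $r$. So $G(0,0)$ is a nonconstant Möbius function of the strength of the nearest scatterer, and is almost surely nonzero. The same then holds for $G(v,v)$ at a scatterer $v$.

**Triangle inequality.** Take three distinct scatterers $j,l,k$. Let $g$ be the strength at $l$, and let $G^0$ be the Green function without $l$. With $\gamma=G^0_{ll}$ and $b=G^0_{jk}/(G^0_{jl}G^0_{lk})$, the rank-one formula gives
$$\frac{G_{jk}}{G_{jl}G_{lk}}=(1+g\gamma)\,[\,b+g(b\gamma-1)\,]. \tag{A3}$$
Here $\max(|b|,|b\gamma-1|)\ge1/(1+|\gamma|)$. By (2) and (3), the negative part of the logarithm of the modulus of (A3) has moments of all orders, uniformly in the three positions.

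Let $r(x)$ be the scatterer nearest to $x$. Put $X(x,y)=-\ln|G(r(x),r(y))|$, with $X=0$ if the two scatterers coincide. The distance $|r(x)-x|$ has a Gaussian tail. Mecke's formula and the Cauchy–Schwarz inequality therefore turn (A3) into
$$X(x,z)\le X(x,y)+X(y,z)+Z,\qquad Z\ge0,\quad\mathbb EZ^k\le C_k . \tag{A4}$$
In the same way, (A2) bounds all moments of $X(x,y)$ for $|x-y|\le1$. Summing (A4) over unit steps gives
$$\big(\mathbb E|X(x,z)-X(y,z)|^k\big)^{1/k}\le C_k(1+|x-y|). \tag{A5}$$

**Convergence.** Let $\mu(R)$ be the mean of $X$ at distance $R$. By (A4), $\mu+C$ is subadditive, so $\mu(R)/R$ tends to a limit $\alpha<\infty$. Equation (3) gives $\mathbb Ee^{-X/4}\le Ce^{-R/2\xi}$. Jensen's inequality then gives $\alpha\ge2/\xi>0$.

Divide a segment of length $R$ into pieces of fixed length $R_0$. By (A4) and the ergodic theorem,
$$\limsup_{R\to\infty}\mathbb E\,(X/R-\alpha)_+\le\frac{\mu(R_0)+C}{R_0}-\alpha .$$
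The right side tends to zero as $R_0\to\infty$. Since the mean of $X/R-\alpha$ also tends to zero, $X/R\to\alpha$ in $L^1$.

By (A5) with large $k$ and Kolmogorov's criterion, the rescaled fields $X(Lx,Ly)/L$, interpolated from the integer grid, are equicontinuous in probability. The convergence is therefore uniform over grid points within distance $3L$ of the origin.

Every scatterer is within distance $2$ of $r(x)$ for some grid point $x$. Apply Markov's inequality with a high moment to all triples of scatterers in this region, and to all pairs at distance at most $4$. With probability tending to one, all the triangle errors and all the corresponding values of $|\ln|G||$ are below $\sqrt L$. This proves the first claim of Lemma 3.

For the second claim, apply
$$G(x,y)=\frac1E\Big[\sum_lg_l\langle x|r_l\rangle G(r_l,y)-\langle x|y\rangle\Big]$$
in each argument. With probability tending to one, all $|g_l|$ and $\|G|r_l\rangle\|$ are at most $(L+|r_l|)^C$. The Gaussian overlap then makes the terms with $|x-r_l|>L^{2/3}$ negligible, and the first claim bounds the rest. ∎

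## Appendix B: The phase around a plaquette

We prove Lemma 4. The ratio $f(z)=G(z,w)/G(z,u)$ is meromorphic. Its modulus changes exponentially over macroscopic distances, and we show that this forces its phase to vary.

Let $x_j=(3d+j,0)$ for $0\le j\le\epsilon L$, and put
$$\Delta_j=\ln|f(r(x_{j+1}))|-\ln|f(r(x_j))| .$$
For $\epsilon\le1/2m$, Lemma 3 gives $\sum_j\Delta_j\ge\alpha\epsilon L/2$ with probability tending to one. By (A5), $\mathbb E\Delta_j^2\le C$, after discarding the negligible event that some $r(x_j)$ equals $u$ or $w$.

Call $j$ regular if both of the following hold.

- The scatterers $r(x_j)$ and $r(x_{j+1})$ lie within distance $K$ of $x_j$.
- The set $S_j=\{p:|p-x_j|\le1,\ |G(p,p)|\ge1/K\}$ has area at least $2$.

The probability $\pi_K$ that $j$ is not regular is independent of $j$ and $L$, and tends to zero as $K\to\infty$. The mean of $\sum|\Delta_j|$ over the irregular indices is at most $C\epsilon L\sqrt{\pi_K}$. So for a large $K$, independent of $\epsilon$, some regular $j$ has $\Delta_j\ge\alpha/4$ with probability at least $0.995$ when $L$ is large.

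Move the origin to that $x_j$. Up to a common phase and the factor $e^{-|z|^2/4}$, the functions $G(z,u)/t$ and $G(z,w)/t$ are entire functions $F_u$ and $F_w$. By Lemma 3, both have modulus at most $e^{C\epsilon L}$ for $|z|\le4K$. Both have modulus at least $e^{-C\epsilon L}$ at $z_1=r(x_j)$ and $z_2=r(x_{j+1})$. Since $\Delta_j\ge\alpha/4$,
$$W=|F_u(z_1)F_w(z_2)-F_u(z_2)F_w(z_1)|\ge e^{-C\epsilon L}.$$

Let $\beta$ be the phase of $G(w,q)G(q,u)$, and define
$$\Phi(z,z')=\frac1{2i}\Big[e^{i\beta}F_w(z)\overline{F_u(z')}-e^{-i\beta}F_u(z)\overline{F_w(z')}\Big].$$
The imaginary part in Lemma 4 equals $\Phi(p,p)$ times a positive factor of size at least $t^4e^{-C\epsilon L}$.

The $2\times2$ matrix $\Phi(z_i,z_k)$ has determinant $-W^2/4$. One of its entries therefore has modulus at least $e^{-C\epsilon L}$.

Write $z=x+iy$ and $\overline{z'}=x-iy$. Then $\Phi$ is entire in $(x,y)\in\mathbb C^2$, and real $(x,y)$ correspond to $z=z'$. Let $\|\Phi\|_R$ be its maximum modulus over $|x|,|y|\le R$. We have shown that
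$$\|\Phi\|_K\ge e^{-C\epsilon L},\qquad\|\Phi\|_{2K}\le e^{C\epsilon L}.$$

Any subset $S$ of the real unit disk with area at least one has horizontal sections of length at least $1/4$, over a set of heights of measure at least $1/4$. The two-constants theorem [22], applied first in $x$ and then in $y$, gives
$$\|\Phi\|_K\le\big(\sup\nolimits_S|\Phi|\big)^{\sigma}\,\|\Phi\|_{2K}^{1-\sigma},$$
where $\sigma>0$ depends only on $K$.

For $C'$ large enough, the part of the unit disk on which $|\Phi|<e^{-C'\epsilon L}$ therefore has area less than one. Removing it from $S_j$ leaves the required set. ∎
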